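\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
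\newcommand{\Cr}{\mathrm{C}^*_r}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\II}{{\rm II}}

\begin{document}

\title[Operator algebras of simple groups]{Tensor product decompositions of \\ operator algebras of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable torsion-free simple group $G$ whose reduced $\mathrm{C}^*$-algebra is simple and satisfies $\Cr(G) \cong \Cr(G \times G)$. In particular, the nonamenable factor $\rL(G)$ is isomorphic to its tensor square. The main idea is that torsion-free amenable groups can be moved from one tensor factor to another by approximately inner automorphisms of the Jiang--Su algebra. We also construct an almost simple group whose von Neumann algebra is a full factor that is not prime.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection*{Introduction}
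A direct product decomposition $G = G_1 \times G_2$ of a countable group gives tensor product decompositions
\begin{equation}\label{eq-intro}
\Cr(G) = \Cr(G_1) \otimes \Cr(G_2) \quad \text{and} \quad \rL(G) = \rL(G_1) \ovt \rL(G_2)
\end{equation}
of its reduced $\mathrm{C}^*$-algebra and of its von Neumann algebra. A basic problem is to decide to what extent the converse holds. Amenable tensor factors have to be set aside: by Connes' theorem \cite{Co76}, every infinite amenable ICC group has the hyperfinite factor $R \cong R \ovt R$ as its von Neumann algebra. One therefore asks that both tensor factors be nonamenable or, more strongly, that the factor be \emph{full}, i.e.\ that all its central sequences be trivial. Fullness is stable under tensor products, by \cite{Co76} in type $\II_1$ and by work of Houdayer, Marrakchi and Verraedt \cite{HMV19} in general. It also makes tensor product decompositions rigid: see the uniqueness of McDuff decompositions in \cite{HMV19} and the countability theorem of Isono and Marrakchi \cite{IM22}.

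There is considerable evidence for a converse to \eqref{eq-intro}. A type $\II_1$ factor is \emph{prime} if it is not a tensor product of two type $\II_1$ factors. Ge \cite{Ge98} proved that the free group factors are prime, Ozawa \cite{Oz04} extended this to ICC hyperbolic groups, and Ozawa and Popa \cite{OP04} obtained unique prime factorization for products of these groups. Chifan, de Santiago and Sinclair \cite{CdSS16} showed that any group with the same factor as such a product is itself a direct product; infinite direct sums are treated in \cite{CU20}. Tensor product decompositions of $\rL(G)$ come from direct product decompositions of $G$ for lattices in products of rank one groups \cite{DHI19} and for many amalgamated free products \cite{CdSS18}, including the simple groups of Burger and Mozes. We refer to \cite{CDI22} for a survey, to \cite{Pr26a} for recent primeness results and to \cite{ACF26, CD26} for recent rigidity results on reduced $\mathrm{C}^*$-algebras.

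These results lead to the following two test questions:

\begin{itemize}
\item [(Q$1$)] Can a simple group have the same von Neumann algebra, or even the same reduced $\mathrm{C}^*$-algebra, as a direct product of two nonamenable groups?

\item [(Q$2$)] If $\rL(G)$ is a full factor that is not prime, must $G$ at least contain two nontrivial commuting normal subgroups?
\end{itemize}

Unexpected isomorphisms have recently been found between free group factors \cite{OA26} and between factors of property (T) groups (see \cite{Zh26}). To our knowledge, they do not settle either question.

\subsection*{Statement of the main results}
We say that a group is \emph{residually torsion-free amenable} if its homomorphisms to torsion-free amenable groups separate its points. Free groups and torsion-free amenable groups are examples. Our first main result answers (Q$1$) at the level of $\mathrm{C}^*$-algebras.

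\begin{letterthm}\label{main-simple}
Let $\Lambda$ be any countable residually torsion-free amenable group. Then $\Lambda$ embeds into a countable nonamenable torsion-free simple group $G$ such that
$$\Cr(G) \cong \Cr(G \times G) \cong \Cr \Big( \bigoplus_{\N} G \Big).$$
Moreover, $\Cr(G)$ is simple and has a unique tracial state.
\end{letterthm}

Since the trace is unique, these isomorphisms extend to the von Neumann algebras.

\begin{lettercor}\label{main-cor}
There exists a countable nonamenable torsion-free simple group $G$ such that the pairwise nonisomorphic groups $G, G^2, G^3, \dots, \bigoplus_\N G$ all have the same reduced $\mathrm{C}^*$-algebra and the same von Neumann algebra. In particular, $\rL(G)$ is a tensor product of two nonamenable factors.
\end{lettercor}

The group $G$ is an inductive limit of direct products $\Gamma_n^{\,n}$. The connecting maps copy an amenable quotient of each coordinate into all the other coordinates, and this is what makes $G$ simple. The copies lie in a subalgebra isomorphic to the Jiang--Su algebra $\cZ$. As all automorphisms of $\cZ$ are approximately inner, the copies can be moved back to the coordinate they came from, and Elliott's intertwining argument \cite{El93} identifies $\Cr(G)$ with an infinite tensor product.

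The closest earlier constructions that we know are those of \cite{Pr26b} and \cite{CHS26}. In \cite{Pr26b}, two choices of connecting maps between the same groups both lead to a free group factor. In \cite{CHS26}, Curda, Hua and Slutsky use acyclic groups to construct $\mathrm{C}^*$-algebras. Acyclic groups also provide our copy of $\cZ$ (Proposition \ref{prop-Z}). That step is a direct combination of known theorems and we claim no priority for it.

The factor in Corollary \ref{main-cor} is an infinite tensor product, so it is not full. Our second main result concerns full factors and answers (Q$2$) negatively. A group is \emph{almost simple} if it has a nonabelian simple normal subgroup with trivial centralizer.

\begin{letterthm}\label{main-full}
There exists a countable almost simple ICC group $G$ such that $\rL(G)$ is full and is a tensor product of two type $\II_1$ factors. No finite index subgroup of $G$ has two nontrivial commuting normal subgroups.
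\end{letterthm}

The proof of Theorem \ref{main-full} uses matrix algebras in place of $\cZ$. It rests on an expanding family of finite groups whose regular representation is almost isotypic (Theorem \ref{thm-finite}). The idea of obtaining fullness from finite groups with a summable defect is due to Vaes \cite{Va12}.

Our groups are infinitely generated and inner amenable. We do not know whether a simple group can have a full factor that is not prime. We also leave open the converse to \eqref{eq-intro} for groups that are not inner amenable.

\tableofcontents

\section{Preliminaries}

\subsection*{Basic notations}
Let $G$ be any countable group. We write $(u_g)_{g \in G}$ for the canonical unitaries of $\Cr(G) \subset \rL(G)$ and $\tau$ for the canonical trace. An injective group homomorphism extends to an embedding of reduced $\mathrm{C}^*$-algebras, which we denote by the same letter. The functor $\Cr$ commutes with inductive limits along injective maps. Tensor products of $\mathrm{C}^*$-algebras are minimal. If $A$ acts on a set $J$, we put $H \wr_J A = (\bigoplus_J H) \rtimes A$.

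For $x \in G$, let $[x, G]$ be the subgroup generated by the commutators $[x,g]$, $g \in G$. It is the smallest normal subgroup of $G$ modulo which $x$ is central.

\begin{rem}\label{rem-commutator}
If a subgroup $H \leq G$ commutes with $xHx^{-1}$, then $[H,H] \subset [x,G]$. Indeed, $H$ and $xHx^{-1}$ have the same image in $G/[x,G]$, so this image is abelian.
\end{rem}

\subsection*{Inductive limits}
Two unital $\ast$-homomorphisms $\alpha, \beta : \cA \to \mathcal B$ are \emph{approximately unitarily equivalent} if there are unitaries $w_i \in \mathcal B$ such that $\|w_i \alpha(x) w_i^* - \beta(x)\| \to 0$ for every $x \in \cA$. We need the following standard form of Elliott's intertwining argument \cite{El93}.

\begin{lem}\label{lem-elliott}
Let $(\cA_n)_{n \geq 1}$ be separable unital $\mathrm{C}^*$-algebras. For every $n$, let $\alpha_n, \beta_n : \cA_n \to \cA_{n+1}$ be approximately unitarily equivalent unital embeddings. Then $\varinjlim (\cA_n, \alpha_n) \cong \varinjlim (\cA_n, \beta_n)$.
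\end{lem}

\begin{proof}
Write $\alpha_{n,k}$ and $\beta_{n,k}$ for the maps from stage $k$ to stage $n \leq \infty$, and choose a dense sequence $(x_{k,l})_{l \geq 1}$ in each $\cA_k$. Put $v_1 = 1$. Given a unitary $v_n \in \cA_n$, the maps $\alpha_n$ and $\beta_n \circ \Ad(v_n)$ are approximately unitarily equivalent. So we can choose a unitary $v_{n+1} \in \cA_{n+1}$ such that
$$\| v_{n+1} \alpha_n(x) v_{n+1}^* - \beta_n(v_n x v_n^*) \| \leq 2^{-n}$$
whenever $x = \alpha_{n,k}(x_{k,l})$ or $x = v_n^* \beta_{n,k}(x_{k,l}) v_n$ with $k, l \leq n$. Let $\Phi_n : \alpha_{\infty,n}(\cA_n) \to \beta_{\infty,n}(\cA_n)$ be the isomorphism induced by $\Ad(v_n)$. The two families of inequalities show that $(\Phi_n(a))_n$ and $(\Phi_n^{-1}(b))_n$ are Cauchy sequences for all $a \in \alpha_{\infty,k}(\cA_k)$, all $b \in \beta_{\infty,k}(\cA_k)$ and all $k$. Their limits extend to isometric $\ast$-homomorphisms $\Phi$ and $\Psi$ between the inductive limits. Since $\|\Phi_n(a) - b\| = \|a - \Phi_n^{-1}(b)\|$, we get $\|\Phi(a) - b\| = \|a - \Psi(b)\|$ for all $a, b$. Hence $\Phi$ and $\Psi$ are inverse to each other.
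\end{proof}

\subsection*{The Jiang--Su algebra}
We use the following three facts about $\cZ$.
\begin{itemize}
\item [(Z$1$)] The algebra $\cZ$ is unital, separable, simple, nuclear and infinite dimensional. It has a unique tracial state and the inclusion $\C \subset \cZ$ is a $\KK$-equivalence. Its finite and countably infinite tensor powers are isomorphic to $\cZ$, and all its automorphisms are approximately inner \cite{JS99}.

\item [(Z$2$)] Let $\cD$ be a unital separable simple nuclear $\mathrm{C}^*$-algebra with a unique tracial state. If $\cD \cong \cD \otimes \cZ$ and the inclusion $\C \subset \cD$ is a $\KK$-equivalence, then $\cD \cong \cZ$. This is a special case of the classification theorem \cite{MS14, TWW17}.

\item [(Z$3$)] There is a unital embedding $\cZ \subset \Cr(\F_\infty)$, where $\F_\infty$ is the free group of countably infinite rank \cite[Section 6.3]{Ro12}.
\end{itemize}

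\subsection*{Crossed products by amenable groups}
Let $A$ be any countable torsion-free amenable group.
\begin{itemize}
\item [(A$1$)] The assembly map $\rK_*(BA) \to \rK_*(\Cr(A))$ is an isomorphism \cite{HK01}, and $\Cr(A)$ satisfies the universal coefficient theorem \cite{Tu99}.

\item [(A$2$)] If an $A$-equivariant $\ast$-homomorphism between separable $\mathrm{C}^*$-algebras is a $\KK$-equivalence, then so is the induced map between the crossed products (\cite{HK01} and \cite[Section 8]{MN06}).

\item [(A$3$)] Let $A$ act on a simple unital $\mathrm{C}^*$-algebra with a unique tracial state. If every $a \neq 1$ acts by an outer automorphism on the weak closure in the tracial representation, then the crossed product is simple and has a unique tracial state \cite{Be93}.
\end{itemize}

A group $A$ is \emph{acyclic} if $\mathrm H_n(A, \Z) = 0$ for all $n \geq 1$. It is \emph{binate} if for every finitely generated subgroup $H \leq A$, there are a homomorphism $\rho : H \to A$ and an element $t \in A$ such that $\rho(H)$ commutes with $H$ and $h \rho(h) = t^{-1} \rho(h) t$ for all $h \in H$. Binate groups are acyclic \cite{Va85, Be89}.

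\subsection*{Spectral gap}
We say that a unitary representation of a countable group has \emph{spectral gap} if it has no almost invariant sequence of unit vectors. Every bounded almost invariant sequence then tends to $0$. If a nonamenable group acts on a set $I$ with amenable stabilizers, then $\ell^2(I)$ has spectral gap, because it is weakly contained in the regular representation.

\begin{rem}\label{rem-gap}
Let $\Gamma$ be a countable subgroup of a compact group $K$ whose translation representation on $\rL^2(K) \ominus \C 1$ has spectral gap. Let $(\xi_n)_n$ be a bounded almost $\Gamma$-invariant sequence in a continuous unitary representation of $K$. By the Peter--Weyl theorem, $\| \xi_n - \int_K k \xi_n \, {\rm d}k \| \to 0$.
\end{rem}

\section{Moving amenable groups between tensor factors}

Let $\cC$ be the class of countable residually torsion-free amenable groups. Groups in $\cC$ are torsion-free. If $H \in \cC$, then every finite subset of $H$ is mapped injectively by some homomorphism to a countable torsion-free amenable group.

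We start with a classical construction. For any group $H$, let $H^\sharp$ be the group of all functions $\Z \to H$ that are trivial near $-\infty$ and constant near $+\infty$. Put $c(H) = H^\sharp \rtimes \Z$, where $\Z$ acts by translation, and identify $H$ with the functions supported at $0$. For $h \in H$, let $\rho(h)$ be the function equal to $h$ on $\{1,2,\dots\}$ and trivial elsewhere. Then $\rho$ is a homomorphism whose image commutes with $H$, and for a suitable generator $t$ of $\Z$ we have
\begin{equation}\label{eq-cone}
\forall h \in H, \quad h \rho(h) = t^{-1} \rho(h) t.
\end{equation}
In particular, $H \subset [c(H), c(H)]$. If $H$ is torsion-free and amenable, then so is $c(H)$, since $H^\sharp / \bigoplus_\Z H \cong H$.

\begin{lem}\label{lem-class}
Let $H, H' \in \cC$ and let $A$ be any countable torsion-free amenable group acting on a countable set $J$. Then $H \times H'$, $c(H)$, $H \wr_J A$ and $H \ast \Z$ belong to $\cC$.
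\end{lem}

\begin{proof}
This is clear for $H \times H'$. The other three constructions are functorial in $H$. In each case, a given nontrivial element remains nontrivial under any homomorphism $H \to B$ that is injective on a suitable finite set. So we may assume that $H$ is torsion-free and amenable. Then so are $c(H)$ and $H \wr_J A$. The kernel $N$ of $H \ast \Z \to H \times \Z$ is free. Its derived subgroups $N^{(k)}$ have trivial intersection, and $N/N^{(k)}$ is torsion-free and solvable. Hence the groups $(H \ast \Z)/N^{(k)}$ are torsion-free and amenable, and they separate the points of $H \ast \Z$.
\end{proof}

\begin{lem}\label{lem-acyclic}
Every countable torsion-free amenable group $B$ embeds into a countably infinite torsion-free amenable acyclic group.
\end{lem}

\begin{proof}
The union of the chain $B \subset c(B) \subset c(c(B)) \subset \cdots$ is binate by \eqref{eq-cone}.
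\end{proof}

For any group $A$, let $A$ act on $J = A \sqcup \{\ast\}$ by translation on $A$, fixing the point $\ast$. Put
$$\Delta(A) = \F_\infty \wr_J A.$$
This group contains $A$ and retracts onto $A$.

\begin{prop}\label{prop-Z}
Let $A$ be any countably infinite torsion-free amenable acyclic group. Then there is a $\mathrm{C}^*$-algebra $\cD \cong \cZ$ such that $\Cr(A) \subset \cD \subset \Cr(\Delta(A))$.

Consequently, for every $m \geq 1$ and every permutation $\sigma$ of the $m$ coordinates of $A^m$, there is a sequence of unitaries $w_i \in \Cr(\Delta(A)^m)$ such that
$$\forall a \in A^m, \quad \lim_i \| w_i u_a w_i^* - u_{\sigma(a)} \| = 0.$$
\end{prop}

\begin{proof}
Using (Z$3$), put
$$\cD = \cZ^{\otimes J} \rtimes_r A \subset \Cr(\F_\infty)^{\otimes J} \rtimes_r A = \Cr(\Delta(A)).$$
This algebra is unital, separable and nuclear, and it contains $\Cr(A)$. The copy of $\cZ$ at $\ast$ is a tensor factor of $\cD$, so $\cD \cong \cD \otimes \cZ$.

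Take a nonzero $x \in \cZ$ of trace zero and let $x_j$ be its copy at $j \in A$. As $j \to \infty$, the elements $x_j$ form a central sequence in the tracial weak closure of $\cZ^{\otimes J}$. For $a \neq 1$, we have $\|x_{aj} - x_j\|_2 = \sqrt 2 \|x\|_2$, so $a$ acts by an outer automorphism. By (A$3$), $\cD$ is simple and has a unique tracial state.

Since $A$ is acyclic, the Atiyah--Hirzebruch spectral sequence shows that $BA$ has the $\rK$-homology of a point. The assembly map sends the class of a point to $[1]$. By (A$1$), the inclusion $\C \subset \Cr(A)$ induces an isomorphism in $\rK$-theory and is therefore a $\KK$-equivalence. By (Z$1$) and (A$2$), applied to $\C \subset \cZ^{\otimes J}$, the inclusion $\Cr(A) \subset \cD$ is also a $\KK$-equivalence. Now (Z$2$) gives $\cD \cong \cZ$.

Finally, $\sigma$ defines an automorphism of $\cD^{\otimes m} \subset \Cr(\Delta(A)^m)$ which sends $u_a$ to $u_{\sigma(a)}$. Since $\cD^{\otimes m} \cong \cZ$, this automorphism is approximately inner by (Z$1$).
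\end{proof}

\section{Proofs of Theorem \ref{main-simple} and Corollary \ref{main-cor}}

To obtain a simple limit, we have to enlarge normal closures without leaving the class $\cC$. We do this in two steps. The first one uses the wreath powers of Hall \cite{Ha62}.

\begin{lem}\label{lem-hall}
Every countable torsion-free amenable group $B$ embeds into a countable torsion-free amenable group $T$ such that every $b \in B \setminus \{1\}$ acts nontrivially on $T/B$ and satisfies $B \subset [b,T]$.
\end{lem}

\begin{proof}
Put $C = c(B)$ and let $X$ be the set of finitely supported functions $\Z \to C$. For $i \in \Z$ and $r \in C$, define a permutation $r^{(i)}$ of $X$ as follows. It multiplies $x(i)$ on the left by $r$ if $x(j) = 1$ for all $j > i$, and it fixes $x$ otherwise. These permutations form a copy $C^{(i)}$ of $C$. For $k \leq l$, let $T_{k,l}$ be the group generated by $C^{(k)}, \dots, C^{(l)}$.

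If $k < l$, the group $T_{k,l-1}$ is supported on the set $\{x : x(j) = 1 \text{ for all } j \geq l\}$, whose translates under $C^{(l)}$ are pairwise disjoint. Hence
\begin{equation}\label{eq-wreath}
T_{k,l} = T_{k,l-1} \wr_C C^{(l)}.
\end{equation}
By induction, every $T_{k,l}$ is torsion-free and amenable, and so is their union $T_\infty$. The shift of $X$ induces an automorphism of $T_\infty$ sending $r^{(i)}$ to $r^{(i+1)}$. Let $T = T_\infty \rtimes \langle t \rangle$ be the corresponding semidirect product by $\Z$, and identify $B$ with $B^{(0)} \subset C^{(0)}$.

Let $b \in B \setminus \{1\}$. By \eqref{eq-wreath}, we have $b \notin B^{(1)} = tBt^{-1}$, so $b$ moves the coset $tB$. By \eqref{eq-wreath} again, $C^{(-1)}$ commutes with $b C^{(-1)} b^{-1}$. Remark \ref{rem-commutator} and \eqref{eq-cone} give $B^{(-1)} \subset [C^{(-1)}, C^{(-1)}] \subset [b,T]$. Conjugating by $t$, we obtain $B \subset [b,T]$.
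\end{proof}

\begin{lem}\label{lem-normal}
Let $E \in \cC$ and let $\varepsilon : E \to B$ be any homomorphism to a countable torsion-free amenable group. Then $E$ embeds into a group $E^+ \in \cC$ in such a way that
$$\forall x \in E \setminus \ker(\varepsilon), \quad E \subset [x, E^+].$$
\end{lem}

\begin{proof}
Take $B \subset T$ as in Lemma \ref{lem-hall} and put $E^+ = c(E) \wr_{T/B} T$. Then $E^+ \in \cC$ by Lemma \ref{lem-class}. For $j \in T/B$ and $y \in c(E)$, write $y_j$ for the copy of $y$ at $j$. Let $o$ be the trivial coset. Since $B$ fixes $o$, the formula $\iota(x) = x_o \, \varepsilon(x)$ defines an injective homomorphism $\iota : E \to E^+$. This is the embedding we use.

Assume that $b = \varepsilon(x) \neq 1$ and put $N = [\iota(x), E^+]$. Choose $j \in T/B$ with $bj \neq j$. The element $\iota(x)$ conjugates $c(E)_j$ onto $c(E)_{bj}$, and these two groups commute. By Remark \ref{rem-commutator} and \eqref{eq-cone}, we get $E_j \subset N$. Since $N$ is normal, we also have $E_o \subset N$. Therefore $b$ equals $\iota(x)$ modulo $N$, so $b$ is central modulo $N$. This gives $B \subset [b,T] \subset N$, and finally $\iota(E) \subset E_o B \subset N$.
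\end{proof}

\begin{proof}[Proof of Theorem \ref{main-simple}]
{\bf Construction of the group.} We define inductively groups $\Gamma_n \in \cC$ and, writing $G_n = \Gamma_n^{\,n}$ for the $n$-th direct power, two injective homomorphisms $\alpha_n, \beta_n : G_n \to G_{n+1}$. As soon as $G_k$ is defined, we fix an enumeration of it. Put $\Gamma_1 = (\Lambda \ast \Z) \ast \Z$.

Assume that $\Gamma_1, \dots, \Gamma_n$ and $\alpha_1, \dots, \alpha_{n-1}$ are defined. Map the first $n$ elements of each of $G_1, \dots, G_n$ into $G_n$ by means of the maps $\alpha_k$. Let $\Omega_n \subset \Gamma_n \setminus \{1\}$ be the finite set of nontrivial coordinates of the resulting elements. Since $\Gamma_n \in \cC$, Lemma \ref{lem-acyclic} provides a countably infinite torsion-free amenable acyclic group $A_n$ and a homomorphism $\psi_n : \Gamma_n \to A_n$ whose kernel is disjoint from $\Omega_n$. Put
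$$E_n = \Gamma_n \times \Delta(A_n)^{n+1}.$$
Then $E_n \in \cC$ by Lemma \ref{lem-class}. Let $\varepsilon_n : E_n \to A_n^{n+1}$ be the canonical retraction. Apply Lemma \ref{lem-normal} to $\varepsilon_n$, regard $E_n$ as a subgroup of $E_n^+$, and put $\Gamma_{n+1} = E_n^+ \ast \Z \in \cC$.

For $g = (g_1, \dots, g_n) \in G_n$, put $g_{n+1} = 1$. We define $\alpha_n(g)$ and $\beta_n(g)$ in $E_n^{n+1} \subset G_{n+1}$ by their coordinates, for $1 \leq i \leq n+1$:
\begin{align}
\alpha_n(g)_i &= \big( g_i \, ; \, \psi_n(g_1), \psi_n(g_2), \dots, \psi_n(g_{n+1}) \big), \label{eq-alpha} \\
\beta_n(g)_i &= \big( g_i \, ; \, \psi_n(g_i), \psi_n(g_i), \dots, \psi_n(g_i) \big). \label{eq-beta}
\end{align}
Both maps are injective homomorphisms. This completes the induction. Put
$$G = \varinjlim (G_n, \alpha_n).$$
This group is countable and torsion-free. It contains $\Gamma_1$, so it is nonamenable and contains $\Lambda$.

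{\bf Proof that $G$ is simple.} Let $g \in G \setminus \{1\}$ and let $N$ be its normal closure. For all large $n$, we have $g = (g_1, \dots, g_n) \in G_n$ with $g_j \in \Omega_n$ for some $j$, so that $\psi_n(g_j) \neq 1$. Fix such an $n$. By \eqref{eq-alpha}, \emph{every} coordinate $x_i = \alpha_n(g)_i$ lies in $E_n \setminus \ker(\varepsilon_n)$. Taking commutators of $\alpha_n(g)$ with the $i$-th direct factor of $G_{n+1}$, we see that $N$ contains the subgroup $[x_i, \Gamma_{n+1}]$ of that factor. By Lemma \ref{lem-normal}, this subgroup contains $E_n$. Thus $N \supset E_n^{n+1} \supset \alpha_n(G_n)$. As this holds for all large $n$, we obtain $N = G$.

{\bf Proof of the isomorphisms.} Write
$$E_n^{n+1} = \Gamma_n^{n+1} \times \Delta(A_n)^{(n+1) \times (n+1)}$$
and view the elements of the second factor as square arrays. By \eqref{eq-alpha} and \eqref{eq-beta}, the elements $\alpha_n(g)$ and $\beta_n(g)$ have the same component in $\Gamma_n^{n+1}$. Their second components are the arrays $(\psi_n(g_j))_{i,j}$ and $(\psi_n(g_i))_{i,j}$, which have entries in $A_n$ and are transposes of each other. Apply Proposition \ref{prop-Z} with $m = (n+1)^2$ and with $\sigma$ the transposition of arrays. The resulting unitaries $w_l$ commute with $\Cr(\Gamma_n^{n+1})$, and hence
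$$\forall g \in G_n, \quad \lim_l \| w_l u_{\alpha_n(g)} w_l^* - u_{\beta_n(g)} \| = 0.$$
So the embeddings $\alpha_n, \beta_n : \Cr(G_n) \to \Cr(G_{n+1})$ are approximately unitarily equivalent. By Lemma \ref{lem-elliott}, we have $\Cr(G) \cong \Cr(\varinjlim (G_n, \beta_n))$.

The map $\beta_n$ appends a trivial coordinate and then applies the embedding
$$\theta_n : \Gamma_n \to \Gamma_{n+1} : \gamma \mapsto \big( \gamma \, ; \, \psi_n(\gamma), \dots, \psi_n(\gamma) \big)$$
to each coordinate separately. Therefore $\varinjlim (G_n, \beta_n) = \bigoplus_\N \Gamma$, where $\Gamma = \varinjlim (\Gamma_n, \theta_n)$. We conclude that
$$\Cr(G) \cong \Cr(\Gamma)^{\otimes \N}.$$
The right-hand side is isomorphic to each of its finite tensor powers and to its countably infinite tensor power. This gives the required isomorphisms.

{\bf Proof of the last statement.} Every $\Gamma_n$ is a free product of two infinite groups, so $\Cr(\Gamma_n)$ is simple and has a unique tracial state \cite{PS79}. Both properties pass to minimal tensor products and to unital inductive limits, hence to $\Cr(G)$.
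\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Take $G$ as in Theorem \ref{main-simple}. The groups in the statement have isomorphic reduced $\mathrm{C}^*$-algebras. By uniqueness of the trace, the isomorphisms preserve the canonical traces and so extend to the von Neumann algebras. Since $G$ is simple and nonabelian, the minimal normal subgroups of a direct sum of copies of $G$ are exactly the summands. Their number distinguishes the groups.
\end{proof}

\section{Finite groups with an almost isotypic regular representation}

This section provides the finite groups needed for Theorem \ref{main-full}. Throughout, $p$ ranges over the primes $p \geq 11$.

\begin{thm}\label{thm-finite}
There exist finite groups $K_p$ and a finitely generated subgroup $\Gamma$ of $K = \prod_p K_p$ with the following properties, where $W = \bigoplus_p K_p$ and $S = W\Gamma \leq K$.
\begin{itemize}
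\item [$(\rm i)$] The algebra $\C[K_p]$ has a minimal central projection $z_p$ with $\tau(z_p) = 1 - p^{-2}$.

\item [$(\rm ii)$] The translation representation of $\Gamma$ on $\rL^2(K) \ominus \C 1$ has spectral gap.

\item [$(\rm iii)$] The group $S$ is nonamenable, and every element of $S \setminus W$ has amenable centralizer in $S$.
\end{itemize}
\end{thm}

Finite groups with a very large irreducible representation were studied by Gagola \cite{Ga83}. The simplest examples, the affine groups of finite fields, are metabelian and cannot satisfy $(\rm ii)$. We construct examples with quotient $\SL_2(p)$.

Put $\Bbbk = \Z/p\Z$. Let $\cP_m$ be the space of homogeneous polynomials of degree $m$ in $\Bbbk[x,y]$, on which $\SL_2(p)$ acts by $g \cdot f = f \circ g^{-1}$. Recall that $\cP_0, \dots, \cP_{p-1}$ are exactly the simple $\Bbbk[\SL_2(p)]$-modules. Having distinct dimensions, they are self-dual. For $m \leq p-1$, an element of $\cP_m$ is determined by its values on $\Bbbk^2 \setminus \{0\}$.

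\begin{lem}\label{lem-cocycle}
There is a map $\SL_2(p) \to \cP_{p-3} : g \mapsto c_g$ such that $c_{gh} = c_g \circ h + c_h$ for all $g,h$, and such that $c_g(v) \neq 0$ whenever $g \neq 1$ fixes $v \in \Bbbk^2 \setminus \{0\}$.
\end{lem}

\begin{proof}
For $x, y \in \Bbbk \setminus \{0\}$, put
$$s(x,y) = \Big( -\frac{1}{2y}, \frac{1}{2x} \Big), \qquad s(x,0) = \Big( 0, \frac1x \Big), \qquad s(0,y) = \Big( -\frac1y, 0 \Big).$$
Then $\det(v, s(v)) = 1$ for every $v \neq 0$. Hence there is a unique scalar $c_g(v)$ such that
\begin{equation}\label{eq-cocycle}
s(v) - g^{-1} s(gv) = c_g(v) \, v.
\end{equation}
The identity $c_{gh} = c_g \circ h + c_h$ follows from \eqref{eq-cocycle}. If $gv = v$ and $c_g(v) = 0$, then $g$ fixes the basis $(v, s(v))$, so $g = 1$.

It remains to check that $c_g \in \cP_{p-3}$, and it suffices to do so for the generators $w(x,y) = (-y,x)$ and $n(x,y) = (x,x+y)$. We have $s \circ w = w \circ s$, so $c_w = 0$. If $x \neq 0$, the first coordinate of $s(x,y)$ is $-y^{p-2}/2$ for every $y \in \Bbbk$. The first coordinate of \eqref{eq-cocycle} then gives
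$$c_n(x,y) = \frac{(x+y)^{p-2} - y^{p-2}}{2x}.$$
The right-hand side is a polynomial in $\cP_{p-3}$, whose value at $(0,y)$ is $-y^{p-3} = -y^{-2}$ for $y \neq 0$. For $v = (0,y)$, we have $s(v) - n^{-1}s(nv) = (0, -1/y) = -y^{-2} v$. So $c_n$ agrees with this polynomial everywhere.
\end{proof}

\begin{lem}\label{lem-group}
There is a finite group $K_p$ satisfying item $(\rm i)$ of Theorem \ref{thm-finite}, with normal subgroups $K_p^1 \supset K_p^2 \supset K_p^3 \supset K_p^4 = \{1\}$, such that $K_p/K_p^1 = \SL_2(p)$ and
$$K_p^1/K_p^2 \cong \cP_{p-5}, \qquad K_p^2/K_p^3 \cong \cP_{p-4}, \qquad K_p^3 \cong \cP_1.$$
These isomorphisms carry the conjugation action of $K_p$ to the action of $\SL_2(p)$.
\end{lem}

\begin{proof}
Put $X = \Bbbk^2 \oplus \cP_{p-4}$. Let $H$ be the set of linear automorphisms of $X$ of the form
$$(v,e) \mapsto \big( gv, \, g \cdot (e + u(v)) \big),$$
where $g \in \SL_2(p)$ and $u : \Bbbk^2 \to \cP_{p-4}$ is a linear map with $u(v)(v) = c_g(v)$ for all $v$. The last condition says that the automorphism adds $c_g(v)$ to the quantity $e(v)$. So $H$ is a group by Lemma \ref{lem-cocycle}.

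Writing $u(a,b) = a e_1 + b e_2$, the condition becomes $x e_1 + y e_2 = c_g$ in $\cP_{p-3}$. This equation always has a solution, so $H \to \SL_2(p)$ is onto. Its kernel $U$ corresponds to the pairs $(e_1,e_2) = (yf, -xf)$ with $f \in \cP_{p-5}$, that is, to the maps $u(v) = \det(v, \, \cdot \,) f$. Thus $U \cong \cP_{p-5}$ as a module and $|H| = p^{p-4} \cdot p(p^2-1)$.

The set $O = \{(v,e) \in X : v \neq 0\}$ is $H$-invariant and has $(p^2-1)p^{p-3} = |H|$ elements. Assume that an element of $H$ fixes $(v,e) \in O$. Then $gv = v$ and $c_g(v) = 0$, so $g = 1$. Next, $\det(v, \, \cdot \,) f = 0$ forces $f = 0$. Hence $H$ acts simply transitively on $O$.

Let $\widehat X$ be the dual group of $X$ and put $K_p = \widehat X \rtimes H$. Then $\C[K_p] = \ell^\infty(X) \rtimes H$. The projection $z_p = 1_O$ is central and has trace $|O|/|X| = 1 - p^{-2}$. Moreover, $\C[K_p] z_p = \ell^\infty(O) \rtimes H$ is a full matrix algebra. Finally, put $K_p^1 = \widehat X \rtimes U$ and $K_p^2 = \widehat X$, and let $K_p^3$ be the annihilator of $\cP_{p-4} \subset X$. The modules $K_p^2/K_p^3$ and $K_p^3$ are dual to $\cP_{p-4}$ and $\Bbbk^2$ respectively, which gives the last two isomorphisms.
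\end{proof}

\begin{lem}\label{lem-bias}
Let $1 \leq m \leq p-4$. There is $a \in \cP_m$ such that every nontrivial character $\chi$ of the additive group $\cP_m$ satisfies
$$\Big| \frac{1}{|\SL_2(p)|} \sum_{g \in \SL_2(p)} \chi(g \cdot a) \Big| \leq \frac78.$$
\end{lem}

\begin{proof}
Take $a = x^i y^j$ with $i + j = m$ and $i - j \in \{1,2\}$. Note that $i, j \leq p/2$. Write $\chi = \exp(2 \pi {\rm i} \lambda(\cdot)/p)$, where $\lambda$ is a nonzero linear functional. The average runs over the values $\chi(L^i L'^j)$, where $(L,L')$ is a pair of linear forms of determinant one. We partition these pairs according to the ordered pair of distinct lines $(\Bbbk L, \Bbbk L')$. There are $(p+1)p$ classes, each of the form $\{(tL, t^{-1}L') : t \neq 0\}$. Call a class \emph{good} if $\lambda(L^i L'^j) \neq 0$ on it.

Since $\cP_m$ is simple, $\lambda(L_0^i L_0'^j) \neq 0$ for some $(L_0, L_0')$. The function $L \mapsto \lambda(L^i L_0'^j)$ is then a nonzero homogeneous polynomial of degree $i$, so it is nonzero on at least $p+1-i$ lines. For $L$ spanning one of these lines, $L' \mapsto \lambda(L^i L'^j)$ is likewise nonzero on at least $p-j$ lines other than $\Bbbk L$. So at least a quarter of the classes are good.

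On a good class, the average of $\chi$ equals $\frac{1}{p-1} \sum_{t \neq 0} \exp(2 \pi {\rm i} c t^{i-j}/p)$ for some $c \neq 0$. By the evaluation of quadratic Gauss sums, its modulus is at most $(\sqrt p + 1)/(p-1) \leq 1/2$. The total average thus has modulus at most $\frac34 + \frac14 \cdot \frac12$.
\end{proof}

In the next proof, the passage of spectral gap through abelian extensions follows a known pattern; compare \cite{Sh99, ALW01}.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Take $K_p$ as in Lemma \ref{lem-group}, so that $(\rm i)$ holds. Put $K^i = \prod_p K_p^i$. Let $\Sigma \leq \SL_2(\Z)$ be the free subgroup of finite index generated by $\left(\begin{smallmatrix} 1 & 2 \\ 0 & 1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ 2 & 1 \end{smallmatrix}\right)$. It is dense in $K/K^1 = \prod_p \SL_2(p)$. By Selberg's theorem (see \cite[Section 4.4]{Lu94}), its representation on $\rL^2(K/K^1) \ominus \C 1$ has spectral gap. For $i \in \{1,2,3\}$, choose $a_i \in K^i$ whose image in each $K_p^i/K_p^{i+1}$ is the vector given by Lemma \ref{lem-bias}. Let $\Gamma$ be generated by $a_1, a_2, a_3$ and by arbitrary lifts to $K$ of the two generators of $\Sigma$.

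{\bf Proof of item $(\rm ii)$.} It suffices to show that $\rL^2(K/K^{i+1}) \ominus \rL^2(K/K^i)$ has spectral gap for $i \in \{1,2,3\}$. Suppose that $(\xi_n)_n$ is an almost $\Gamma$-invariant sequence of unit vectors in this space. The compact abelian group $V = K^i/K^{i+1}$ has no nonzero invariant vector there. Decompose $\xi_n = \sum_{\chi \neq 1} \xi_{n,\chi}$ into eigenvectors of $V$ and put $\eta_n(\chi) = \|\xi_{n,\chi}\|$. Since $\Gamma$ permutes the eigenspaces, $(\eta_n)_n$ is an almost $\Gamma$-invariant sequence of unit vectors in $\ell^2(\widehat V \setminus \{1\})$. The action on $\widehat V$ factors through a continuous action of $K/K^1$. By Remark \ref{rem-gap}, there are $K$-invariant unit vectors $\eta_n' \geq 0$ with $\|\eta_n - \eta_n'\| \to 0$. We get
$$\langle a_i \xi_n, \xi_n \rangle = \sum_{\chi \neq 1} \eta_n(\chi)^2 \chi(a_i) = \sum_{\chi \neq 1} \eta_n'(\chi)^2 \int_{K/K^1} \chi(k \cdot a_i) \, {\rm d}k + o(1).$$
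Each integral is a product over $p$ of averages of modulus at most $1$. Since $\chi \neq 1$, Lemma \ref{lem-bias} applies to one of them. Hence $\limsup_n |\langle a_i \xi_n, \xi_n \rangle| \leq 7/8$, a contradiction.

{\bf Proof of item $(\rm iii)$.} For $s = (s_p)_p \in S$, there is a unique $\pi(s) \in \Sigma$ whose reduction modulo $p$ is the image of $s_p$ in $\SL_2(p)$ for all large $p$. The map $\pi : S \to \Sigma$ is a surjective homomorphism, so $S$ is nonamenable. Its kernel lies in $WK^1$. It is amenable, because $W$ is locally finite and $K^1$ is solvable.

Assume that $s \in S$ has nonamenable centralizer. Then $s$ commutes with two elements $t, t' \in S$ such that $\pi(t)$ and $\pi(t')$ generate a free group of rank two. Since $\Sigma$ is free, this forces $\pi(s) = 1$, so $s_p \in K_p^1$ for large $p$. The group $\langle \pi(t), \pi(t') \rangle$ is Zariski dense in $\SL_2$, so it maps onto $\SL_2(p)$ for large $p$ by strong approximation \cite{MVW84}. For large $p$, the elements $t_p$ and $t_p'$ therefore have no nonzero common fixed vector in any of the nontrivial simple modules $K_p^i/K_p^{i+1}$. As they commute with $s_p$, we obtain successively $s_p \in K_p^2$, $s_p \in K_p^3$ and $s_p = 1$. Hence $s \in W$.
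\end{proof}

\section{A full factor that is not prime: proof of Theorem \ref{main-full}}

Keep the notation of Theorem \ref{thm-finite}. For $n \in \N$, put $K_{\leq n} = \prod_{p \leq n} K_p$ and $K_{>n} = \prod_{p > n} K_p$. Let $\F_2$ be the free group of rank two. The group $\F_2 \times S$ acts by left translations on the countable set
$$I = \F_2 \times \bigsqcup_{n \in \N} K/K_{>n}.$$
Let $\Alt(I)$ be the simple group of finitely supported even permutations of $I$. Put
$$G = \Alt(I) \rtimes (\F_2 \times S) \quad \text{and} \quad M = \rL(G).$$

The projection $z = \prod_p z_p \in \rL(W)$ has trace $\prod_p (1 - p^{-2}) > 0$. It is invariant under conjugation by $K$, so it is central in $\rL(S)$. The algebra $\rL(W)z$ is generated by the increasing sequence of full matrix algebras $\C[K_{\leq n}]z$. So it is a type $\II_1$ factor, and $z$ is a minimal central projection of $\rL(W)$.

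\begin{proof}[Proof of Theorem \ref{main-full}]
{\bf Proof of the algebraic statements.} Every nontrivial element of $\F_2 \times S$ moves infinitely many points of $I$. Hence $G$ acts faithfully on $I$, and $\Alt(I)$ has trivial centralizer in $G$. Thus $G$ is almost simple. Since $\Alt(I)$ is infinite and simple, it lies in every finite index subgroup $G_0 \leq G$. In particular, $G$ is ICC. A nontrivial normal subgroup of $G_0$ cannot commute with $\Alt(I)$, so it intersects $\Alt(I)$ nontrivially and therefore contains it. Two such subgroups never commute.

{\bf Proof that $M$ is full.} Let $(x_n)_n$ be a uniformly bounded central sequence in $M$. We regard it as a sequence in $\ell^2(G)$ that is almost invariant under conjugation.

The conjugation action of $\F_2$ on $G \setminus S$ has amenable stabilizers. Indeed, write $g \in G \setminus S$ as $g = a \gamma s$ with $a \in \Alt(I)$, $\gamma \in \F_2$ and $s \in S$. If $a \neq 1$, the stabilizer of $g$ preserves the finite support of $a$, so it is trivial. If $a = 1$, then $\gamma \neq 1$ and the stabilizer is cyclic. Hence the component of $x_n$ in $\ell^2(G \setminus S)$ tends to $0$. By Theorem \ref{thm-finite} $(\rm iii)$, so does its component in $\ell^2(S \setminus W)$.

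Conjugation defines a continuous representation of $K$ on $\ell^2(W)$. By Theorem \ref{thm-finite} $(\rm ii)$ and Remark \ref{rem-gap}, there is a uniformly bounded sequence $(y_n)_n$ in the center of $\rL(W)$ with $\|x_n - y_n\|_2 \to 0$. We have $y_n z = \lambda_n z$ for some scalars $\lambda_n$, so $\|(x_n - \lambda_n)z\|_2 \to 0$. Since $M$ is a finite factor, there are finitely many partial isometries $v_i \in M$ with $v_i^* v_i \leq z$ and $\sum_i v_i v_i^* = 1$. As $(x_n)_n$ is central and $v_i = v_i z$, we get $\|(x_n - \lambda_n) v_i\|_2 \to 0$ for every $i$. Therefore $\|x_n - \lambda_n\|_2 \to 0$.

{\bf Proof that $M$ is not prime.} Put $Q = \rL(S)z$ and $P = Q' \cap zMz$. By Theorem \ref{thm-finite} $(\rm iii)$, every finite conjugacy class of $S$ lies in $W$. So the center of $\rL(S)$ is contained in that of $\rL(W)$, and $Q$ is a type $\II_1$ factor. We claim that $P$ and $Q$ generate $zMz$.

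Let $h \in \Alt(I) \rtimes \F_2$ and put $y = z u_h z$. For $n$ large enough, the group $K_{>n}$ fixes every point in the support of the $\Alt(I)$-component of $h$. Then $S_n = S \cap K_{>n}$ commutes with $h$, so $\rL(S_n)z$ commutes with $y$. Since $K_{\leq n} \subset S$, we have $S = K_{\leq n} \times S_n$. Hence $Q$ is generated by $\rL(S_n)z$ and the matrix algebra $\C[K_{\leq n}]z$, which commute with each other. Choose matrix units $(e_{ij})$ for this matrix algebra and put
$$y_{ij} = \sum_l e_{li} \, y \, e_{jl}.$$
Each $y_{ij}$ commutes with all the matrix units and with $\rL(S_n)z$, so $y_{ij} \in P$. It follows that $y = \sum_{i,j} e_{ij} y_{ij} \in P \vee Q$. For every $s \in S$, we then have $z u_{hs} z = y \, u_s z \in P \vee Q$. This proves the claim.

The center of $P$ is central in $P \vee Q = zMz$, so $P$ is a factor. It contains $\rL(\F_2)z$, so it is of type $\II_1$. Two commuting subfactors of a finite factor are in tensor position, which gives $zMz = P \ovt Q$. Amplifying by $1/\tau(z)$, we conclude that
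\begin{equation*}
M \cong P^{1/\tau(z)} \ovt Q. \qedhere
\end{equation*}
\end{proof}

\begin{rem}
Every element of $G$ normalizes $K_p$ for all large $p$, so $G$ is inner amenable although $\rL(G)$ is full. The first group with these two properties was found by Vaes \cite{Va12}.
\end{rem}

\end{document}
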